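\documentclass[10pt,letterpaper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{\indent Theorem}
\newtheorem{cor}{\indent Corollary}
\newtheorem{lem}{\indent Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\indent Remark}
\theoremstyle{definition}
\newtheorem{defn}{\indent Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\SA}{\mathcal{S}}
\newcommand{\SB}{\overline{\mathcal{S}}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{I}
\newcommand{\ep}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\begin{center}
{\LARGE\bf A bipolar theorem for solvency cones and the Fundamental Theorem of Asset Pricing with transaction costs and jumps\par}
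\vskip 1.5em
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We prove the Fundamental Theorem of Asset Pricing for Kabanov's model of proportional transaction costs in continuous time, with any finite number of assets and c\`adl\`ag bid and ask prices. A strictly consistent price system exists if and only if some market with slightly lower costs admits no arbitrage. Only strategies with finitely many trades on each path are used, and no form of free lunch has to be excluded. The main step is a bipolar theorem which describes the positions accepted by all price systems as a fork-convex hull of the solvent ones. As an application we extend the theorem of Guasoni, R\'asonyi and Schachermayer on small transaction costs to several assets with jumps, and we construct price systems for sticky quasi-left-continuous processes.
\end{abstract}

\section{INTRODUCTION}

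In finite discrete time, arbitrage under proportional transaction costs is well understood. Following \cite{Kab}, a market is described by the rates at which $d$ assets can be exchanged for one another. Schachermayer \cite{Sch04} proved that a strictly consistent price system, a martingale whose ratios stay strictly inside the bid-ask spreads, exists exactly when the spreads can be narrowed without creating an arbitrage (see also \cite{KRS}).

In continuous time only parts of this theorem have been recovered. Jouini and Kallal \cite{JK} exclude free lunches defined by a topological closure. Campi and Schachermayer \cite{CS} set up the model with several assets and jumps and prove a super-replication theorem, but they assume that a strictly consistent price system exists. For continuous prices, absence of arbitrage under all small costs was characterized in \cite{GRS} for one risky asset and in \cite{GK} for several. Guasoni, L\'epinette and R\'asonyi \cite{GLR} allow jumps. They treat one risky asset with locally bounded prices, under a robust form of no free lunch with vanishing risk. Bouchard, L\'epinette and Taflin \cite{BLT} pass to many assets when the exchange rates are continuous, and leave the c\`adl\`ag case open. The more recent theorem of K\"uhn \cite{Ku}, in which the spread may vanish, again concerns one risky asset. To our knowledge the case of several assets with jumps has remained open, and it is the subject of this paper.

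The main obstacle is the choice of admissible strategies. The usual proof needs a credit line that covers the terminal position to cover all earlier positions too. This fails if positions are valued by immediate liquidation, since a wide spread may narrow later. For this reason \cite{GLR} let the trader wait for a good moment to liquidate. With several assets, an illiquid position may have to be hedged dynamically until it can be sold, and the hedge needs a credit line of its own. In \cite{CS} positions are valued by all price systems, which is of no use when their existence is in question. What we need is a description of the bipolar of the solvent positions that makes no reference to the polar.

For nonnegative supermartingales such a description was given by \v Zitkovi\'c \cite{Zit}, building on \cite{BS}. He identifies the bipolar of a set of processes with its hull under three operations: discarding wealth, switching between processes on the basis of current information (fork-convexity), and Fatou limits. We carry this idea over to vector-valued positions. We define \emph{safe} positions by three closure properties of the same kind and show that, up to an arbitrarily small change of the costs, they form the bipolar. As in \cite{Zit}, a conditional statement is at the centre, and hull and bipolar are compared along a grid of times. A pathwise bound on the trading volume, which follows from the absence of arbitrage alone, then makes free lunches unnecessary.

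Two limits of the result should be stated. We do not treat spreads that vanish, as \cite{Ku} does for one risky asset. Also, our notion of admissibility is not literally that of \cite{GLR}, so for $d=2$ we do not claim a formal generalization of their theorem. For small transaction costs the notion reduces to the customary one.

Section 2 contains the definitions and the two main theorems, which are proved in Section 3. Section 4 treats small transaction costs.

\section{PRELIMINARIES AND THE MAIN RESULT}

Let $(\Omega,\FF,(\FF_t)_{t\in[0,T]},\PP)$ satisfy the usual conditions, with $\FF=\FF_T$. Stopping times take values in $[0,T]$ unless we say otherwise. Relations between random variables hold almost surely, and those between processes hold outside an evanescent set. The indicator of $A$ is $\I_A$.

We fix $d\geq2$. In $\R^d$ we write $e_1,\dots,e_d$ for the unit vectors, $\one$ for their sum and $\|x\|$ for the maximum norm. Inequalities and the positive and negative parts $x^{\pm}$ are taken componentwise. A {\bf position at} a stopping time $\sigma$ is an $\FF_\sigma$-measurable random vector, which counts the units held of each asset.

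\begin{defn}
A {\bf bid-ask process} is a family $\Pi=(\pi^{ij})_{i\neq j}$ of adapted processes such that each $\log\pi^{ij}$ is real-valued and c\`adl\`ag. One unit of asset $j$ costs $\pi^{ij}_t$ units of asset $i$. The {\bf solvency cone} $K_t$ is the convex cone generated by the vectors $e_i$ and $\pi^{ij}_te_i-e_j$. Its dual cone is
\[
K_t^*=\{z\geq0\,:\,z^j\leq\pi_t^{ij}z^i\ \text{for all } i\neq j\}.
\]
The cones $K_{t-}$ and $K^*_{t-}$ are defined in the same way from $\Pi_{t-}$. A position $v$ at $\sigma$ is {\bf solvent} if $v\in K_\sigma$. For two bid-ask processes we write $\Pi'\prec\Pi$ if
\[
\inf_{t\in[0,T]}\ \min_{i\neq j}\ \pi_t^{ij}/\pi_t'^{\,ij}>1\quad\text{a.s.}
\]
\end{defn}

The infimum may depend on $\omega$. No boundedness or semimartingale property is assumed.

\begin{defn}
A {\bf strategy} is a predictable $\R^d$-valued process $V$ with $V_0=0$ whose paths are step functions with finitely many jumps, such that
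\begin{align*}
\Delta V_t&=V_t-V_{t-}\in-K_{t-},&&0<t\leq T,\\
\Delta^+V_t&=V_{t+}-V_t\in-K_t,&&0\leq t<T.
\end{align*}
\end{defn}

The number of trades need not be bounded in $\omega$. As in \cite{CS} and \cite{GLR}, one may trade immediately before a predictable time. Remark \ref{r:ex} shows that this has to be allowed.

\begin{defn}
For a stopping time $\sigma$, let $\ZZ_\sigma(\Pi)$ be the set of c\`adl\`ag $\R^d$-valued martingales $Z$ such that all components of $Z_T$ are strictly positive and $Z_t\in K_t^*$ for $\sigma\leq t\leq T$. The elements of $\ZZ_0(\Pi)$ are the {\bf consistent price systems}. Such a system is {\bf strictly consistent} if
\[
\sup_{t\in[0,T]}\ \max_{i\neq j}\ \frac{Z^j_t}{\pi^{ij}_tZ^i_t}<1\quad\text{a.s.}
\]
\end{defn}

Since the ratios are c\`adl\`ag, strict consistency means that $Z_t\in\inte K_t^*$ and $Z_{t-}\in\inte K_{t-}^*$ for all $t$.

We come to the analogue of the fork-convex, solid and closed hull.

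\begin{defn}\label{d:safe}
Suppose that a set $\SA_\sigma$ of positions at $\sigma$ is given for each stopping time $\sigma$. The family $(\SA_\sigma)$ is {\bf stable} if it has the following properties.
\begin{description}
\item[(S1)] Each $\SA_\sigma$ is a convex cone that contains the solvent positions.
\item[(S2)] Let $\sigma,\sigma_1,\sigma_2,\dots$ be stopping times, and let $(A_k)$ be a countable $\FF_\sigma$-measurable partition of $\Omega$ with $\sigma=\sigma_k$ on $A_k$. If $v_k\in\SA_{\sigma_k}$ for all $k$, then $\sum_kv_k\I_{A_k}\in\SA_\sigma$.
\item[(S3)] Let $v$ be a position at $\sigma$, and let $W$ be a strategy that vanishes on $[0,\sigma]$ and satisfies $v+W_T\in K_T$. If there is a constant $a$ such that $v+W_\rho+a\one\in\SA_\rho$ for all stopping times $\rho\geq\sigma$, then $v\in\SA_\sigma$.
\end{description}
The family of all positions is stable, and intersections of stable families are stable. So there is a smallest stable family. Its members are the {\bf safe} positions.
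\end{defn}

Property (S1) gives convexity and solidity, and (S2) allows forks. Property (S3) takes the place of Fatou-closedness. It says that a position is safe if it can be wound up with the help of a finite credit line which is not needed at the end.

\begin{defn}
A strategy $V$ is {\bf admissible} if there is a constant $a$ such that $V_\rho+a\one$ is safe for every stopping time $\rho$. An admissible strategy is an {\bf arbitrage} if $V_T\in K_T$ a.s.\ and $\PP[V_T\in\inte K_T]>0$. If there is none, $\Pi$ is {\bf arbitrage-free}.
\end{defn}

In particular, $V$ is admissible if $V_t+a\one\in K_t$ for all $t$, which is the customary requirement. Our main result is the following.

\begin{thm}[{\bf Fundamental Theorem}]\label{t:ftap}
For a bid-ask process $\Pi$ the following are equivalent.
\begin{description}
\item[(a)] There is an arbitrage-free bid-ask process $\Pi'\prec\Pi$.
\item[(b)] $\Pi$ has a strictly consistent price system.
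\end{description}
\end{thm}

It rests on a bipolar theorem. Price systems give a nonnegative value to every solvent position, and $\ZZ_\sigma(\Pi)$ plays the role of the polar. The positions to which all its elements give a nonnegative value form the bipolar.

\begin{thm}[{\bf Bipolar Theorem for Solvency Cones}]\label{t:bip}
Let $\Pi'\prec\Pi$, and let $\Pi'$ be arbitrage-free. Then $\Pi$ has a strictly consistent price system. Moreover, for every position $v$ at a stopping time $\sigma$, each of the following statements implies the next.
\begin{description}
\item[(a)] $Z_\sigma\cdot v\geq0$ for all $Z\in\ZZ_\sigma(\Pi)$.
\item[(b)] $v+\ep\one$ is safe for $\Pi'$, for every $\ep>0$.
\item[(c)] $Z_\sigma\cdot v\geq0$ for all $Z\in\ZZ_\sigma(\Pi')$.
\end{description}
\end{thm}

\begin{rem}
Under (b) of Theorem \ref{t:ftap} we shall find $\Pi'\prec\Pi$ and a price system $Z$ such that $\EE[Z_T\cdot V_T]\leq0$ for all admissible $\Pi'$-strategies $V$. By Fatou's Lemma, $\Pi'$ then admits no free lunch with vanishing or bounded risk either. The robust forms of all these conditions are therefore equivalent.
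\end{rem}

\section{PROOFS OF THE THEOREMS}

Besides the optional and predictable section theorems \cite{DM} and the Krein--\v Smulian Theorem, we use two standard results.
\begin{enumerate}
\item (Ansel--Stricker \cite{AS}.) A stochastic integral with respect to an $\R^d$-valued local martingale which is bounded below by a constant is a local martingale, and hence a supermartingale.
\item (Kreps--Yan, see \cite[Chapter 5]{DS}.) Let $\CC\subseteq L^\infty(\R^d)$ be a weak$^*$-closed convex cone with $-L^\infty_+\subseteq\CC$ and $\CC\cap L^\infty_+=\{0\}$. Then there is $Y\in L^1(\R^d)$ with strictly positive components such that $\EE[Y\cdot f]\leq0$ for all $f\in\CC$.
\end{enumerate}

The first two lemmas hold for any bid-ask process. Both are proved by exhibiting a stable family.

\begin{lem}\label{l:wind}
If $v$ is safe at $\sigma$, there is a strategy $W$, vanishing on $[0,\sigma]$, such that $v+W_T\in K_T$ and $v+W_\rho$ is safe for every stopping time $\rho\geq\sigma$.
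\end{lem}

\begin{proof}
Let $\SA'_\sigma$ be the set of positions at $\sigma$ for which such a $W$ exists. Taking $\rho=\sigma$, we see that they are safe. It suffices to show that $(\SA'_\sigma)$ is stable.

Each $\SA'_\sigma$ is a convex cone. For solvent $v$ we take $W=-v\I_{(\sigma,T]}$. This gives (S1).

In the situation of (S2), let $W^k$ correspond to $v_k$, and put $v=\sum_kv_k\I_{A_k}$ and $W=\sum_kW^k\I_{A_k}$. Then $W$ is a strategy, it vanishes on $[0,\sigma]$, and $v+W_T\in K_T$. For $\rho\geq\sigma$ the position
\[
v+W_\rho=\sum_k\big(v_k+W^k_{\rho\vee\sigma_k}\big)\I_{A_k}
\]
is safe, by (S2) for safe positions.

Finally, let $v$, $W$ and $a$ be as in (S3) for the family $(\SA'_\sigma)$, and let $\rho\geq\sigma$. Property (S3) for safe positions applies to the position $v+W_\rho$ and the strategy $W-W_{\cdot\wedge\rho}$. Hence $v+W_\rho$ is safe, and $v\in\SA'_\sigma$.
\end{proof}

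\begin{lem}\label{l:polar}
Let $Z\in\ZZ_{\sigma_0}(\Pi)$. If $v$ is safe at $\sigma$, then $Z_\sigma\cdot v\geq0$ on $\{\sigma\geq\sigma_0\}$. If $\sigma_0=0$, then $\EE[Z_T\cdot V_T]\leq0$ for every admissible $V$, and $\Pi$ is arbitrage-free.
\end{lem}

\begin{proof}
Let $\SA^Z_\sigma$ be the set of positions $v$ at $\sigma$ with $Z_\sigma\cdot v\geq0$ on $\{\sigma\geq\sigma_0\}$. Properties (S1) and (S2) are clear.

Let $W$ be a strategy vanishing on $[0,\sigma]$, and suppose that $v+W_\rho+a\one\in\SA^Z_\rho$ for all $\rho\geq\sigma$. For $m\in\mathbb N$ put
\[
A=\{\sigma\geq\sigma_0,\ \|v\|\leq m,\ \|Z_\sigma\|\leq m\},\qquad H=\I_A\I_{(\sigma,T]}(v+W+a\one).
\]
The process $H$ is predictable and each of its paths is bounded. So its truncations coincide with it on events whose probability tends to one, and $H$ is $Z$-integrable. On $A$, summation by parts gives, for $t\geq\sigma$,
\begin{align*}
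Z_t\cdot(v+W_t+a\one)={}&Z_\sigma\cdot(v+a\one)+\int_0^tH\,dZ\\
&+\sum_{\sigma<s\leq t}Z_{s-}\cdot\Delta W_s+\sum_{\sigma\leq s<t}Z_s\cdot\Delta^+W_s.
\end{align*}
Both sums are nonpositive, and the left side is nonnegative by optional section. Thus $\int H\,dZ$ is bounded below by a constant and is a supermartingale. Since $Z\cdot\one$ is a martingale, letting $m\to\infty$ yields
\begin{equation}\label{e:super}
\EE[Z_T\cdot(v+W_T)\,|\,\FF_\sigma]\leq Z_\sigma\cdot v\quad\text{on }\{\sigma\geq\sigma_0\}.
\end{equation}
This proves (S3), so every safe position at $\sigma$ lies in $\SA^Z_\sigma$.

If $\sigma_0=0$ and $V$ is admissible, we may now apply \eqref{e:super} with $\sigma=0$, $v=0$ and $W=V$. As $Z_T\cdot x>0$ for $x\in\inte K_T$, the strategy $V$ is not an arbitrage.
\end{proof}

Until the proof of Theorem \ref{t:bip} is complete, we fix $\Pi'\prec\Pi$ with $\Pi'$ arbitrage-free. Strategies and safe positions refer to $\Pi'$, whose solvency cones are $K'_t$. We write $\SA_\sigma$ for the safe positions at $\sigma$ and put
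\[
\SB_\sigma=\{v\,:\,v+\ep\one\in\SA_\sigma\ \text{for all }\ep>0\}.
\]

\begin{lem}\label{l:closed}
$\SB_\sigma$ is a convex cone, closed under almost sure convergence.
\end{lem}

\begin{proof}
Only closedness needs proof. Let $v_k\in\SB_\sigma$ converge to $v$, and let $\ep>0$. Let $A_k$ be the event that $k$ is the first index with $\|v_k-v\|\leq\ep$. Then $v+2\ep\one\geq\sum_k(v_k+\ep\one)\I_{A_k}$. The right side is safe by (S2), and so is the left side by (S1).
\end{proof}

Next we place a piecewise constant market between $\Pi'$ and $\Pi$. Starting from $\tau_0=0$, define
\[
\delta_n=\tfrac14\min_{i\neq j}\log\big(\pi^{ij}_{\tau_n}/\pi'^{\,ij}_{\tau_n}\big),\qquad p_n^{ij}=e^{2\delta_n}\pi'^{\,ij}_{\tau_n}.
\]
Let $\tau_{n+1}$ be the infimum of the times $t>\tau_n$ at which one of the processes $\log\pi^{ij}$, $\log\pi'^{\,ij}$ differs from its value at $\tau_n$ by more than $\delta_n$. If there is no such time, let $\tau_{n+1}=T$. We have $\delta:=\inf_n\delta_n>0$ a.s., and the paths are c\`adl\`ag. Hence, almost surely, $\tau_n=T$ for all large $n$. By construction,
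\begin{equation}\label{e:sand}
e^{\delta_n}\pi'^{\,ij}_t\leq p_n^{ij}\leq e^{-\delta_n}\pi^{ij}_t\qquad\text{for }\tau_n\leq t<\tau_{n+1}.
\end{equation}
The same bounds hold for the left limits at $t\in(\tau_n,\tau_{n+1}]$, and for $t=T$ when $\tau_n=T$. Let $p_\infty$ be the eventual value of $p_n$, and let $\hat K$ be the solvency cone of the rates $p_\infty$. Then $\hat K\subseteq K'_T$.

An {\bf order flow} is a family $L=(L^{ij})_{i\neq j}$ of finite, nondecreasing, predictable processes that start at $0$. No continuity from either side is required. We think of $L^{ij}$ as the cumulative number of units of asset $j$ bought with asset $i$, and we put $|L|=\sum_{i\neq j}L^{ij}$. The orders of period $n$ and the resulting holdings are
\[
L^n_t=L_{t\wedge\tau_{n+1}}-L_{t\wedge\tau_n},\qquad V(L)_t=\sum_n\sum_{i\neq j}L^{n,ij}_t\,(e_j-p_n^{ij}e_i).
\]
The sum is finite on each path. So $V(L)$ is predictable, and it depends on $L$ linearly and continuously under pointwise convergence. In general it is not a strategy.

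For a constant $b\geq0$, we call $L$ {\bf $b$-covered} if $V(L)_\rho+b\one\in\SB_\rho$ for all stopping times $\rho$. We call it {\bf covered} if this holds for some $b$.

\begin{lem}\label{l:round}
Let $L$ be covered and $V=V(L)$. Let $v$ be a position at $\sigma$ such that $v-V_\sigma$ is bounded below by a constant vector and $v+V_T-V_\sigma\in K'_T$. Then $v\in\SB_\sigma$. In particular, if $b\geq0$ and $V_T+b\one\in K'_T$, then $L$ is $b$-covered.
\end{lem}

\begin{proof}
Fix $\ep>0$. The order flow $M=L-L_{\cdot\wedge\sigma}$ satisfies $V(M)=V-V_{\cdot\wedge\sigma}$. Round $M^{n,ij}$ down to the nearest multiple of $\ep2^{-n-1}/d$, call the result $\tilde M^{n,ij}$, and put
\[
W=\sum_n\sum_{i\neq j}\tilde M^{n,ij}\,(e_j-p_n^{ij}e_i).
\]
Each $\tilde M^{n,ij}$ is predictable and nondecreasing, and it takes finitely many values on each path. Its right jumps lie in $[\tau_n,\tau_{n+1})$ and its left jumps lie in $(\tau_n,\tau_{n+1}]$. By \eqref{e:sand}, $W$ is a strategy, and it vanishes on $[0,\sigma]$.

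Rounding down reduces the payments, and it reduces the total purchases of each asset by at most $\ep$. Hence
\[
W_t\geq V_t-V_\sigma-\ep\one\qquad\text{for }t\geq\sigma.
\]
It follows that $v+\ep\one+W_T\in K'_T$. Choose $a$ such that $L$ is $a$-covered and $v-V_\sigma\geq-a\one$. For $\rho\geq\sigma$,
\[
v+\ep\one+W_\rho+(2a+1)\one\ \geq\ V_\rho+(a+1)\one\in\SA_\rho.
\]
By (S1) and (S3), $v+\ep\one$ is safe. For the last assertion take $v=V_\sigma+b\one$.
\end{proof}

The following lemma is the reason why free lunches play no role. The idea that the saving from lower costs controls the trading volume is familiar from \cite{Sch04} and \cite{GLR}. Here it gives a bound on each path.

\begin{lem}\label{l:bound}
There is a finite random variable $B$ such that $|L_T|\leq bB$ for every $b\geq0$ and every $b$-covered order flow $L$.
\end{lem}

\begin{proof}
Define the strictly positive $\FF_{\tau_n}$-measurable variables
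\[
\kappa_n=\Big(1+\sum_{i\neq j}p_n^{ij}\Big)^{-1},\qquad c_n=\kappa_n(1-e^{-\delta_n})\min_{i\neq j}p_n^{ij}.
\]
Let $L$ be $b$-covered and $V=V(L)$. We claim that
\begin{equation}\label{e:step}
c_n|L^n_T|\leq b+\|V_{\tau_n}\|.
\end{equation}
Suppose not. Then, for some $\ep>0$, the predictable set
\[
\Gamma=\big\{(t,\omega)\,:\,\tau_n<t\leq\tau_{n+1},\ c_n|L^n_t|>b+2\ep+\|V_{\tau_n}\|\big\}
\]
is not evanescent. By predictable section there is a predictable time $\rho$, with values in $(0,T]\cup\{\infty\}$, whose graph lies in $\Gamma$ and for which $A=\{\rho<\infty\}$ has positive probability.

On $A$, we place all the orders $\ell=L^n_\rho$ at once in the market $\Pi'$, just before $\rho$. By \eqref{e:sand}, the vector
\[
\sum_{i\neq j}\ell^{ij}(e_j-e^{-\delta_n}p_n^{ij}e_i)=V_\rho-V_{\tau_n}+(1-e^{-\delta_n})\sum_{i\neq j}\ell^{ij}p_n^{ij}e_i
\]
belongs to $-K'_{\rho-}$. The saving can be spread over all assets, because
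\[
e_i-\kappa_n\one=\kappa_n\sum_{j:\,j\neq i}(p_n^{ij}e_i-e_j)+\Big(1-\kappa_n-\kappa_n\sum_{j:\,j\neq i}p_n^{ij}\Big)e_i\in K'_{\rho-}.
\]
Therefore $V_\rho-V_{\tau_n}+c_n|\ell|\one\in-K'_{\rho-}$. By the definition of $\Gamma$,
\[
w:=V_\rho+(b+2\ep)\one\in-K'_{\rho-}\quad\text{on }A.
\]
Put $w=0$ outside $A$. As $V$ and $\rho$ are predictable, $w\I_{[\rho,T]}$ is a strategy.

Let $\sigma=\rho\wedge T$. The position $v=w-\ep\I_A\one=(V_\sigma+(b+\ep)\one)\I_A$ is safe at $\sigma$. Let $W$ be the strategy given by Lemma \ref{l:wind}, and put $U=w\I_{[\rho,T]}+W$. Then $U=0$ on $[0,\sigma)$ and $U=v+W+\ep\I_A\one$ on $[\sigma,T]$. By (S1) and (S2), $U$ is safe at every stopping time. Moreover, $U_T\in\ep\I_A\one+K'_T$. Thus $U$ is an arbitrage, and this contradiction proves \eqref{e:step}.

Since $\|V_{\tau_{n+1}}\|\leq\|V_{\tau_n}\|+|L^n_T|/\kappa_n$, induction on $n$ in \eqref{e:step} proves the lemma with
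\[
B=\sum_{n:\,\tau_n<T}\frac1{c_n}\prod_{m<n}\Big(1+\frac1{\kappa_mc_m}\Big).\qedhere
\]
\end{proof}

The next lemma is a version of the compactness result in \cite{CS}. We include the short proof.

\begin{lem}\label{l:komlos}
Let $L^{(k)}$ be order flows with $|L^{(k)}_T|\leq B$ for a finite random variable $B$. There are convex combinations of $L^{(k)},L^{(k+1)},\dots$ which, outside a null set, converge at every $t\in[0,T]$ to an order flow.
\end{lem}

\begin{proof}
Choose $\QQ\sim\PP$ with $B\in L^2(\QQ)$. By weak compactness, Mazur's Lemma and a diagonal argument, we can pass to forward convex combinations that converge almost surely at each member of a given countable family of stopping times.

Do this first for $T$ and the rational times, with limits $\Lambda_q$. The process $\tilde\Lambda_t=\inf_{q>t}\Lambda_q$, with $\tilde\Lambda_T=\Lambda_T$, is adapted, nondecreasing and c\`adl\`ag. By monotonicity, the sequence converges at every continuity point of $\tilde\Lambda$. The jumps of $\tilde\Lambda$ are exhausted by countably many stopping times, and we pass to further convex combinations that converge at these times too. The sequence now converges everywhere, and its limit is nondecreasing and predictable.
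\end{proof}

For a stopping time $\sigma$, let $\CC_\sigma$ be the set of all $f\in L^\infty(\R^d)$ such that
\[
V(L)_T-f\in\hat K
\]
for some covered order flow $L$ that vanishes on $[0,\sigma]$. It is a convex cone containing $-L^\infty_+$.\begin{lem}\label{l:cone}
$\CC_\sigma$ is weak$^*$-closed, and $\CC_\sigma\cap L^\infty_+=\{0\}$.
\end{lem}

\begin{proof}
A bounded convex subset of $L^\infty$ which is closed under almost sure convergence is weakly closed in $L^2$, and hence weak$^*$-closed. By the Krein--\v Smulian Theorem it is therefore enough to consider $f_k\in\CC_\sigma$ with $\|f_k\|\leq1$ and $f_k\to f$ a.s., and to show that $f\in\CC_\sigma$.

Let $L^{(k)}$ correspond to $f_k$. Then $V(L^{(k)})_T+\one\in\hat K\subseteq K'_T$, so $L^{(k)}$ is $1$-covered by Lemma \ref{l:round}. By Lemmas \ref{l:bound} and \ref{l:komlos}, forward convex combinations of the $L^{(k)}$ converge pointwise to an order flow $L$ that vanishes on $[0,\sigma]$. By Lemma \ref{l:closed}, $L$ is $1$-covered. As $\hat K$ is closed and convex, $V(L)_T-f\in\hat K$. Hence $f\in\CC_\sigma$.

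Now let $f\in\CC_\sigma$ be nonnegative, with order flow $L$. Then $V(L)_T\in K'_T$. So $L$ is $0$-covered, and $L=0$ by Lemma \ref{l:bound}. Thus $-f\in K'_T$. On $\{f^i>0\}$ this gives $-e_i\in K'_T$. Since $e_i-\kappa\one\in K'_T$ for some $\kappa>0$, we get $0\in\inte K'_T$ on that event. The zero strategy is not an arbitrage, so $f=0$.
\end{proof}

\begin{lem}\label{l:dual}
Let $Y\in L^1(\R^d)$ satisfy $\EE[Y\cdot f]\leq0$ for all $f\in\CC_\sigma$, and let $Z_t=\EE[Y|\FF_t]$ be c\`adl\`ag. Then $Z\geq0$ and
\[
Z^j_t\leq e^{-\delta}\pi^{ij}_tZ^i_t\qquad\text{for }\sigma\leq t\leq T\text{ and }i\neq j.
\]
\end{lem}

\begin{proof}
Since $-L^\infty_+\subseteq\CC_\sigma$, we have $Y\geq0$. Fix $i\neq j$, a rational $t<T$, and $n,m\in\mathbb N$. Let $A\in\FF_t$ be contained in $\{\sigma\leq t,\ \tau_n\leq t<\tau_{n+1},\ p_n^{ij}\leq m\}$. Consider the order flow with $L^{ij}=\I_A\I_{(t,T]}$ and all other components zero. Its holdings are bounded, so it is covered. Hence $\I_A(e_j-p_n^{ij}e_i)\in\CC_\sigma$, and
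\[
\EE\big[\I_A(Z^j_t-p_n^{ij}Z^i_t)\big]\leq0.
\]
As $A$, $m$ and $t$ are arbitrary, right-continuity gives $Z^j\leq p_n^{ij}Z^i$ on $[\sigma,T)\cap[\tau_n,\tau_{n+1})$.

At time $T$ we use $L=0$ and $f=\I_A(e_j-p_\infty^{ij}e_i)\in-\hat K$, where $A\subseteq\{p_\infty^{ij}\leq m\}$. This gives $Z^j_T\leq p_\infty^{ij}Z^i_T$. The claim now follows from \eqref{e:sand}.
\end{proof}

\begin{proof}[Proof ({\bf of Theorem \ref{t:bip}})]
By Lemma \ref{l:cone} and the Kreps--Yan Theorem, some $Y\in L^1(\R^d)$ with strictly positive components is nonpositive on $\CC_0$. By Lemma \ref{l:dual}, its martingale $Z^{(0)}$ is a strictly consistent price system for $\Pi$.

Assume (a). By (S2) we may treat the events $\{m\leq\|v\|<m+1\}$ separately, so we suppose that $v$ is bounded. We claim that $-v\in\CC_\sigma$. If not, the Hahn--Banach Theorem provides $Y\in L^1(\R^d)$ which is nonpositive on $\CC_\sigma$ and satisfies $\EE[Y\cdot v]<0$. By Lemma \ref{l:dual}, the martingale $Z_t=\EE[Y|\FF_t]+\eta Z^{(0)}_t$ belongs to $\ZZ_\sigma(\Pi)$ for every $\eta>0$. For small $\eta$ we have $\EE[Z_\sigma\cdot v]<0$, contrary to (a).

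So there is a covered order flow $L$ with $V(L)_\sigma=0$ and $v+V(L)_T\in\hat K\subseteq K'_T$. Lemma \ref{l:round} gives $v\in\SB_\sigma$, which is (b). Finally, (b) implies (c) by Lemma \ref{l:polar} for $\Pi'$, on letting $\ep\to0$.
\end{proof}

\begin{proof}[Proof ({\bf of Theorem \ref{t:ftap}})]
The implication from (a) to (b) is part of Theorem \ref{t:bip}. Conversely, let $Z$ be strictly consistent. Its components are martingales with strictly positive terminal values, so their logarithms are real-valued and c\`adl\`ag. Thus $\pi'^{\,ij}=Z^j/Z^i$ defines a bid-ask process $\Pi'\prec\Pi$, and $Z\in\ZZ_0(\Pi')$. By Lemma \ref{l:polar}, $\Pi'$ is arbitrage-free.
\end{proof}

\section{AN APPLICATION TO SMALL TRANSACTION COSTS}

Let $S=(S^1,\dots,S^d)$ be an adapted process such that each $\log S^i$ is real-valued and c\`adl\`ag. For $\lambda>0$, let $\Pi^\lambda$ be the bid-ask process $\pi^{ij}=(1+\lambda)S^j/S^i$. Its solvency cones are
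\[
K^\lambda_t=\{x\,:\,S_t\cdot x^+\geq(1+\lambda)\,S_t\cdot x^-\}.
\]
We call a $\Pi^\lambda$-strategy $V$ a {\bf classical arbitrage} if $V_t+a\one\in K^\lambda_t$ for some constant $a$ and all $t$, $V_T\in K^\lambda_T$ a.s., and $\PP[V_T\in\inte K^\lambda_T]>0$. Safe positions do not enter this definition. The following theorem extends the num\'eraire-free result of \cite{GRS}, and its multi-asset counterpart in \cite{GK}, to processes with jumps.

\begin{thm}\label{t:small}
The following are equivalent.
\begin{description}
\item[(a)] For every $\lambda>0$, $\Pi^\lambda$ admits no classical arbitrage.
\item[(b)] For every $\lambda>0$, $\Pi^\lambda$ has a consistent price system.
\end{description}
When they hold, the safe positions of $\Pi^\lambda$ are exactly the solvent ones.
\end{thm}

For one risky asset, the fact that terminal solvency passes to earlier times was derived from (b) in \cite{Sch14}. We have to derive it from (a).

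\begin{proof}
A classical arbitrage is an arbitrage, so (b) implies (a) by Lemma \ref{l:polar}.

Assume (a) and fix $\lambda$. We show that the solvent positions of $\Pi^\lambda$ form a stable family. Only (S3) needs proof. Let $W$ be a $\Pi^\lambda$-strategy that vanishes on $[0,\sigma]$, and suppose that $v+W_T\in K^\lambda_T$ and $v+W_\rho+a\one\in K^\lambda_\rho$ for all $\rho\geq\sigma$. By optional section, the last relation holds at all times in $[\sigma,T]$.

Suppose that $\{v\notin K^\lambda_\sigma\}$ has positive probability. This event is contained in $\{\sigma<T\}$. For $0<\mu<\lambda$ put $\theta=(1+\lambda)/(1+\mu)$. The formula for the cones shows that
\begin{equation}\label{e:rebate}
\xi\in-K^\lambda_t\quad\Longrightarrow\quad\xi+(\theta-1)\xi^+\in-K^\mu_t,
\end{equation}
and the same holds with $t-$ in place of $t$. On $\{v\notin K^\lambda_\sigma\}$ we have $\theta S_\sigma\cdot v^->(1+\mu)S_\sigma\cdot v^+$ for all small $\mu$. Hence there are constants $\mu\in(0,\lambda)$, $\gamma>0$ and $m$, and a set $A\in\FF_\sigma$ of positive probability, such that on $A$
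\[
\sigma<T,\qquad\|v\|\leq m,\qquad u:=v-(\theta-1)v^-+\gamma\one\in-K^\mu_\sigma.
\]
Let $P_t=\sum_{s\leq t}(\Delta W_s)^++\sum_{s<t}(\Delta^+W_s)^+$ be the cumulative purchases of $W$. This process is predictable. By \eqref{e:rebate},
\[
U=\I_A\big(u\I_{(\sigma,T]}+W+(\theta-1)P\big)
\]
is a $\Pi^\mu$-strategy. On $A$, for $t>\sigma$,
\[
U_t=v+W_t+(\theta-1)(P_t-v^-)+\gamma\one.
\]
Since $K^\lambda_t\subseteq K^\mu_t$, it follows that $U_t+(|a|+(\theta-1)m)\one\in K^\mu_t$ for all $t$.

Put $\xi=-(v+W_T)\in-K^\lambda_T$. Then $P_T+\xi^+\geq(W_T+\xi)^+=v^-$. So, on $A$,
\[
U_T+\xi+(\theta-1)\xi^+=(\theta-1)(P_T+\xi^+-v^-)+\gamma\one\geq\gamma\one.
\]
By \eqref{e:rebate}, $U_T\in\gamma\I_A\one+K^\mu_T$. Thus $U$ is a classical arbitrage for $\Pi^\mu$, contrary to (a).

It follows that safe and solvent positions coincide. By optional section, every arbitrage is then classical, so each $\Pi^\lambda$ is arbitrage-free. As $\Pi^{\lambda/2}\prec\Pi^\lambda$, Theorem \ref{t:ftap} gives (b).
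\end{proof}

Following \cite{Gu}, we call $S$ {\bf sticky} if, for every stopping time $\sigma$ and every $\ep>0$,
\[
\PP\Big[\sup_{\sigma\leq t\leq T}\|\log S_t-\log S_\sigma\|<\ep\ \Big|\ \FF_\sigma\Big]>0\quad\text{a.s.}
\]
Sticky continuous processes have consistent price systems for all $\lambda>0$ \cite{BPS}. In the presence of jumps, \cite{RS} approximate a sticky process by a martingale under an equivalent measure $\QQ$ in the sense of $L^p(\QQ)$. We obtain a uniform approximation.

\begin{cor}\label{c:sticky}
Let $S$ be sticky and quasi-left-continuous. Then $\Pi^\lambda$ has a consistent price system for every $\lambda>0$. If $S^1\equiv1$, there are $\QQ\sim\PP$ and a $\QQ$-martingale $\tilde S$ with
\[
(1+\lambda)^{-1}\leq\tilde S^i_t/S^i_t\leq1+\lambda\qquad\text{for all $i$ and $t$.}
\]
\end{cor}

\begin{proof}
We verify (a) of Theorem \ref{t:small} by the argument of \cite{Gu}. Let $V$ be a $\Pi^\lambda$-strategy with $V_T\in K^\lambda_T$, and put $\sigma=\inf\{t:V_t\neq0\}\wedge T$. The event that $V$ trades at all is $A=\{V_\sigma\neq0\}\cup\{\sigma<T\}\in\FF_\sigma$.

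The restriction of $\sigma$ to $\{V_\sigma\neq0\}$ is a predictable time, since its graph is the intersection of $[0,\sigma]$ with the predictable set $\{V\neq0\}$. Hence $S_\sigma=S_{\sigma-}$ on $\{V_\sigma\neq0\}$.

Choose $\ep>0$ with $e^{2\ep}<1+\lambda$, and let $E$ be the event in the definition of stickiness. On $E$, the vector $S_\sigma$ lies in the interior of the dual cone at every instant at which $V$ trades, and at $T$. So $S_\sigma\cdot\xi<0$ for each nonzero trade $\xi$, and $S_\sigma\cdot V_T<0$ on $A\cap E$. As $V_T\in K^\lambda_T$, we get $\PP[A\cap E]=0$. Stickiness gives $\PP[A]=0$. Thus $V=0$, which is not an arbitrage.

Given a consistent price system $Z$, take $d\QQ/d\PP=Z^1_T/\EE[Z^1_T]$ and $\tilde S=Z/Z^1$.
\end{proof}

\begin{rem}\label{r:ex}
Quasi-left-continuity cannot be omitted. Let $T=1$, and let the filtration be generated by a Brownian motion $\beta$. Put $S^1\equiv1$, $S^2_t=1$ for $t<1$, and $S^2_1=1+\I_{\{\beta_1>0\}}$. Then $S$ is sticky. All martingales are continuous, so a consistent price system would satisfy $Z^2_1/Z^1_1\leq1+\lambda$. It would also satisfy $Z^2_1/Z^1_1\geq2/(1+\lambda)$ on $\{\beta_1>0\}$. Hence there is none when $(1+\lambda)^2<2$.

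An arbitrage is to buy asset 2 immediately before time 1 on $\{\beta_1>0\}$. The proof of Corollary \ref{c:sticky} shows that no left-continuous strategy is an arbitrage. Theorems \ref{t:ftap} and \ref{t:small} would therefore be false without trades immediately before predictable times.
\end{rem}

\end{document}
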